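# Localized States and Convergent Phase Field Crystal Models for the Nonlocal Gross–Pitaevskii Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg, Maucher, Gurevich and Thiele approximated the nonlocal Gross–Pitaevskii equation by a phase field crystal (PFC) model and found localized states numerically. We strengthen both results for isotropic repulsive interactions in two and three dimensions. For interactions of finite range we construct explicit PFC models whose transition density converges to the exact one faster than any power of their order. For the full nonlocal equation we prove that, just above the transition, every ground state of a large domain is a localized state. Its contrast stays bounded away from zero, while the modulated volume fraction is bounded above and below by multiples of the excess density. In infinite space, states localized in all directions exist for almost every background density at which the superfluid is metastable. For soft-core bosons we also prove that the modulated regions aggregate and that localized states can be arbitrarily large.

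> Near the superfluid–supersolid transition a condensate can confine its modulation to part of the available space. The evidence for this has come from simplified models and from computations at selected parameters. Here it is derived from the nonlocal equation itself, for a whole class of interactions. The same estimates yield local models with controlled errors.

## I. Introduction

Many pattern-forming systems support a modulated patch inside a uniform background [1]. For the Swift–Hohenberg equation, existence proofs include radial spots near onset [2] and computer-assisted constructions of nonradial states [3]; see also Ref. [4] on hexagon patches. Bose–Einstein condensates with a roton minimum form patterns too, known as supersolids. They obey a nonlocal Gross–Pitaevskii equation (GPE), and in two and three dimensions they are known to crystallize before the uniform state becomes linearly unstable [5].

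Following Heinonen *et al.* [6], Steinberg *et al.* [7] replaced the GPE by a local phase field crystal (PFC) model. Their mapping reproduces the roton instability exactly, but displaces the fold of the hexagon branch by about 10%. Higher-order fits [8] and the effects of truncation [9] have been studied for classical crystals, by comparison with density functional theory.

Reference [7] also found states that are localized in one direction. It conjectured that localized states persist in the GPE, and supported this with one simulation. Further numerical evidence exists for three-dimensional soft-core bosons [10] and for dipolar gases [11].

The closest rigorous work is by Lewin and Nam [12], which follows the finite-box analysis of Ref. [13]. They prove uniform bounds on solutions and show that a transition occurs at a finite positive density. They also show that, at chemical potentials above the transition, ground states oscillate in every sufficiently large ball. To our knowledge, neither the localization of ground states near the transition nor the existence of fully localized steady states has been proved for this equation. We prove both, and we give a PFC mapping with an error bound at the true transition.

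Section II introduces the model and the basic estimates, and then the mapping (Theorem 1). Section III treats ground states (Theorem 2), infinite space (Theorem 3) and soft-core bosons (Theorem 4). Section IV concludes. Three technical proofs are in the appendices.

## II. Mapping the nonlocal GPE to convergent PFC models

### A. Governing Equations and Transition Density

In dimension $d=2$ or $3$, consider
$$i\partial_t\Psi=\left(-\tfrac12\Delta+R*|\Psi|^2\right)\Psi,\qquad R=R_0+a\delta,\quad a\ge0. \tag{1}$$
Throughout, we assume the following.

- $R_0\ge0$ is radial, integrable, and bounded below by a positive constant near the origin.
- $m_2=\int|x|^2R$ is finite.
- $\hat R(k)=\int Re^{-ik\cdot x}$ takes negative values.

This covers the soft-core kernel $R_0=\Theta(1-|x|)$ and the Rydberg kernel $R_0=1/(1+|x|^6)$, for every $a\ge0$ that allows a roton instability. We write $g=\hat R(0)$. Positive constants $c,C$ depend only on $R$, $d$ and any indicated subscripts.

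A uniform state of density $n$ has the dispersion relation $\omega^2=k^2D(k)$, with
$$D(k)=\tfrac14k^2+n\hat R(k).$$
This is the symbol of $\mathcal L=-\frac14\Delta+nR*$. It is strictly positive for $0<n<\rho_c$, where the linear threshold $\rho_c=\min_{\hat R<0}k^2/(-4\hat R)$ is attained at some $k_c>0$.

Put $\Psi=\sqrt n\,u\,e^{-ignt}$. A *steady state with background $n$* is a bounded positive solution of
$$\Delta u=2Vu,\qquad V=nR*\eta,\qquad \eta=u^2-1. \tag{2}$$
For smooth positive $u$ with a rectangular period cell, let $\langle\cdot\rangle$ denote the spatial mean and define
$$K=\langle|\nabla u|^2\rangle,\qquad Q=\langle\eta\,R*\eta\rangle,\qquad J_n=K+nQ.$$
Then $nJ_n/2$ is the grand potential density relative to the uniform state. The symbols $\mathcal K,\mathcal Q,\mathcal J_n$ denote the corresponding integrals, over a box or over $\mathbb R^d$. Define
$$\rho_m=\inf\{K/(-Q):\ Q<0\}, \tag{3}$$
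where all cells are allowed. Lemma 3 identifies $\rho_m$ as the transition density.

Cutting off and periodizing shows that $\mathcal J_{\rho_m}\ge0$ for smooth positive $u\in1+H^1(\mathbb R^d)$. Conversely, let $n>\rho_m$. Cutting off a periodic profile with $J_n<0$ outside a large cube gives a profile with $\mathcal J_n<0$ and $u-1$ compactly supported.

We need the following quantitative form of the classical hexagon argument [5]. Other estimates of the transition point are in Ref. [12].

**Lemma 1.** $d/m_2\le\rho_m<0.945\,\rho_c$.

*Proof.* We have $\eta(x)\eta(y)=(u(x)u(y)-1)^2-(u(x)-u(y))^2$ and $\langle(u(\cdot+y)-u)^2\rangle\le\langle(y\cdot\nabla u)^2\rangle$. Hence $-Q\le m_2K/d$.

For the upper bound take $\eta=h_0/5$, where $h_0=\sum_{j=1}^3\cos(k_j\cdot x)$, $|k_j|=k_c$ and $\sum k_j=0$. Then
$$K=\tfrac14k_c^2\langle\eta\ln(1+\eta)\rangle,\qquad -Q=k_c^2\langle\eta^2\rangle/(4\rho_c).$$
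Since $\eta\ge-0.3$,
$$\eta\ln(1+\eta)\le\eta^2-\tfrac12\eta^3+\tfrac13\eta^4-\tfrac14\eta^5+\tfrac27\eta^6 .$$
The moments $\langle(2h_0)^j\rangle$ count closed walks on the triangular lattice. They equal $6,12,90,360,2040$ for $j=2,\dots,6$. Therefore
$$\rho_m/\rho_c\le1-\tfrac1{10}+\tfrac1{20}-\tfrac3{200}+\tfrac{17}{1750}<0.945.\qquad\square$$

### B. Estimates for Steady States and Ground States

Let $I=[\rho_m/2,\,0.993\rho_c]$. As in Ref. [7], the contrast on a region is $(\rho_{\max}-\rho_{\min})/(\rho_{\max}+\rho_{\min})$. The next lemma is proved in Appendix A.

**Lemma 2.** There are constants $\theta,r_0>0$ and a function $\gamma$ tending to zero at infinity with the following properties. Let $u$ be any steady state with $n\in I$, and call $S=\{|u-1|>\theta\}$ its *core*.

(a) $u\ge c$ and $|\partial^\alpha u|\le C_\alpha$. Any sequence of such states has a subsequence that converges locally, with all derivatives, to a steady state.

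(b) $|u(x)-1|\le\gamma(\operatorname{dist}(x,S))$. If $R$ has finite range, one can take $\gamma(t)=Ce^{-ct}$.

(c) On each ball of radius $r_0$ centered in $S$, the contrast and $\int|\nabla u|^2$ are at least $c$.

(d) If $u$ is periodic and $\phi$ is the volume fraction of $S$, then
$$c\phi\le K\le C\phi,\qquad\langle|\eta|\rangle\le C\phi,\qquad\langle|\partial^\alpha\eta|^2\rangle\le C_\alpha\phi.$$
If $S$ is bounded, the same holds with integrals in place of means and $|S|$ in place of $\phi$.

A *ground state* minimizes the energy density $e=\frac12\langle|\nabla\Psi|^2+|\Psi|^2R*|\Psi|^2\rangle$ in a periodic rectangular box $\Lambda$, at fixed mean density $\bar\rho$. Minimizers exist because $H^1(\Lambda)\subset L^4(\Lambda)$ compactly. By the usual regularity theory and maximum principle they are smooth and, up to a constant phase, positive. Writing $\Psi=\sqrt{\bar\rho}\,v$ with $\langle v^2\rangle=1$ gives
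$$e=\tfrac12g\bar\rho^2+\tfrac12\bar\rho\,J_{\bar\rho}[v].$$

Let $L$ be the shortest side of $\Lambda$. For finitely many periodic profiles $u_i$, and weights $\lambda_i\geq0$ with $\sum\lambda_i=\sum\lambda_i\langle u_i^2\rangle=1$, we have
$$\limsup_{L\to\infty}\ \min_{\langle v^2\rangle=1}J_{\bar\rho}[v]\le\sum_i\lambda_iJ_{\bar\rho}[u_i]. \tag{4}$$
To see this, fill slabs of volume fractions $\lambda_i$ with the $u_i$, interpolate to 1 in boundary layers of unit width, and normalize. The errors per volume vanish because $R$ is a finite measure.

**Lemma 3.** (a) For $\bar\rho<\rho_m$ the ground state is uniform. For $\bar\rho>\rho_m$ and large $L$ it is not.

(b) Let $\bar\rho=(1+\varepsilon)\rho_m$ with $0<\varepsilon\le1/20$. For a ground state in any box, set $q=-Q[v]$ and $h=v^2-1$. Then $u=\sqrt{\bar\rho/n}\,v$ is a steady state for some $n\in[(1-4\varepsilon)\bar\rho,\bar\rho]\subset I$, and
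$$\rho_mq\le K[v]\le\bar\rho q,\qquad q\le4g\varepsilon,\qquad cq\le\phi\le Cq,\qquad\langle|\partial^\alpha h|^2\rangle\le C_\alpha q .$$

*Proof.* (a) The first claim follows from (3). For the second, use (4) with two profiles. One has $J_{\bar\rho}<0$ and a small weight $\lambda$. The other is a constant $1+O(\lambda)$, which costs only $O(\lambda^2)$.

(b) The bounds on $K[v]$ express $J_{\rho_m}[v]\ge0\ge J_{\bar\rho}[v]$. They imply, for $\tau>0$,
$$0\le J_{\rho_m}[\sqrt\tau v]\le\tau q(\bar\rho-\tau\rho_m)+g\rho_m(\tau-1)^2 .$$
Taking $\tau=1+2\varepsilon$ gives $q\le4g\varepsilon$. Multiplying the Euler–Lagrange equation by $v$ shows that the chemical potential is $gn=g\bar\rho-\bar\rho q+K[v]/2$. This gives the range of $n$. The rest follows from Lemma 2(d), since $h=(n/\bar\rho)(\eta-\langle\eta\rangle)$. $\square$

### C. The Mapping and its Validity

Suppose $R$ has finite range, scaled to be at most 1. Let $F(\zeta)=\hat R(\sqrt\zeta)$ and, for $N\ge5$,
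$$\pi_N(\zeta)=\zeta^{N-4}(\zeta-k_c^2)^4,\qquad\beta_N=\frac{g}{4^N(N!)^2}.$$
Let $H_N$ be the Hermite interpolant of $F$, of degree less than $N$, at the zeros of $\pi_N$. With $P_N=H_N+\beta_N\pi_N$, the PFC model is
$$\partial_t\rho=\Delta\left[\frac{|\nabla\rho|^2}{8\rho^2}-\frac{\Delta\rho}{4\rho}+P_N(-\Delta)\rho\right]. \tag{5}$$
The model of Ref. [7] has this form with a quadratic polynomial.

Define $Q_N$, $\rho_m^{(N)}$ and the energy of (5) by replacing $\hat R(k)$ with $P_N(k^2)$. Let $e_*$ and $e_*^{(N)}$ be the infima of the two energy densities over smooth positive profiles of mean density $\bar\rho$.

**Theorem 1.** Model (5) has the same $\rho_c$, $k_c$, roton curvature at threshold and sound speed as Eq. (1). For every $p>0$,
$$0\le\rho_m^{(N)}-\rho_m\le C_pN^{-p}.$$
In every box, and for $\bar\rho=(1+\varepsilon)\rho_m$ with $0<\varepsilon\le1/20$,
$$0\le e_*^{(N)}-e_*\le C_p\,\varepsilon N^{-p}.$$

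*Proof.* Angular averaging gives $F(\zeta)=\int R(x)\,{}_0F_1(;d/2;-\zeta|x|^2/4)\,dx$. Each derivative raises the parameter by one, and $|{}_0F_1(;\nu;-t)|\le1$ for $\nu\ge1$, $t\ge0$. Hence $|F^{(N)}|\le g/(4^NN!)$ on $[0,\infty)$. The Hermite remainder formula yields
$$0\le P_N-F\le2\beta_N\pi_N\qquad(\zeta\ge0). \tag{6}$$
This proves the first sentence and both lower bounds.

For the upper bounds take a ground state as in Lemma 3(b). Obtain $h_N$ from $h$ by a smooth Fourier cutoff $\chi(k/N)$, equal to 1 for $|k|\le N/4$ and to 0 for $|k|\ge N/2$. Lemmas 2(a) and 3(b) give
$$\|h-h_N\|_\infty\le C_pN^{-p},\qquad\langle|h-h_N|^2+|\nabla(h-h_N)|^2\rangle\le C_pN^{-2p}q.$$
For large $N$, the profile $v_N=\sqrt{1+h_N}$ is therefore bounded below and has the correct mean density. For $N\ge2k_c$ and $|k|\le N/2$ we also have $\beta_N\pi_N(k^2)\le g(\mathrm e/4)^{2N}$. Since $K[v]=\frac14\langle|\nabla h|^2/(1+h)\rangle$, it follows that
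$$|K[v_N]-K[v]|+|Q_N[v_N]+q|\le C_pN^{-p}q .$$
This gives the energy bound. In a box large enough that $q>0$, it also gives
$$\rho_m^{(N)}\le\frac{\bar\rho+C_pN^{-p}}{1-C_pN^{-p}},$$
and we let $\varepsilon\to0$. The finitely many remaining $N$ are covered by enlarging $C_p$, using $\rho_m^{(N)}\le\rho_c$ and the uniform trial state. $\square$

## III. Localized States of the Nonlocal Equation

### A. Ground States in Large Domains

**Theorem 2.** Let $\bar\rho=(1+\varepsilon)\rho_m$ with $0<\varepsilon\le1/20$. There is $L_0(\varepsilon)$ such that, for $L\ge L_0$, every ground state of Eq. (1) has the following properties.

1. Its core occupies a volume fraction $c\varepsilon\le\phi\le C\varepsilon$.
2. Within distance $r_0$ of each core point, the contrast is at least $c$.
3. Its density $\rho$ approaches a uniform background $n\in[(1-4\varepsilon)\bar\rho,\bar\rho]$:
$$|\rho(x)-n|\le C\gamma(\operatorname{dist}(x,S)),\qquad\langle|\rho-n|\rangle\le C\varepsilon .$$

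The constants are independent of $\varepsilon$ and of the box. Thus the contrast jumps at $\rho_m$, and what tends to zero at the transition is the modulated volume. Property 1 is the lever rule up to constant factors.

*Proof.* Lemmas 2 and 3 give everything except $\phi\ge c\varepsilon$. For this we build a trial state from randomly shifted copies of one profile.

Take a nonuniform ground state $v'$, in some box, at density $(1+\varepsilon/2)\rho_m$. Let $h',q'$ be as in Lemma 3, and set
$$A(y)=\langle h'\,h'(\cdot+y)\rangle,\qquad\Sigma=A(0)>0.$$
Then $|A|\le\Sigma\le Cq'$, so
$$J_{\bar\rho}[v']\le-\tfrac12\varepsilon\rho_mq'\le-c_1\varepsilon\Sigma .$$

Let $U(x)=\prod_{i=1}^mv'(x-y_i)$, with independent shifts $y_i$ uniformly distributed over the cell. Since $\langle v'^2\rangle=1$ and $\langle v'\nabla v'\rangle=0$,
$$\mathbb E\langle U^2\rangle=1,\qquad\mathbb EK[U]=mK[v'],\qquad\mathbb EQ[U]=\int R\,[(1+A)^m-1].$$
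If $(m-1)\Sigma\le1$, the binomial theorem gives $(1+A)^m-1\le mA+m(m-1)\Sigma^2$. Hence
$$\mathbb EJ_{\bar\rho}[U]\le-m\Sigma\,[c_1\varepsilon-g\bar\rho(m-1)\Sigma].$$
Choose $m=\lceil c_2\varepsilon/\Sigma\rceil$ with $c_2=\min\{1,c_1/(2g\rho_c)\}$. The right side is then at most $-c_1c_2\varepsilon^2/2$.

By Carathéodory's theorem, the expectation of the pair $(\langle U^2\rangle,J_{\bar\rho}[U])$ is a finite convex combination of its values. So (4) applies, and a ground state $v$ in a large box satisfies
$$-c\varepsilon^2\ge J_{\bar\rho}[v]=J_{\rho_m}[v]-\varepsilon\rho_mq\ge-\varepsilon\rho_mq .$$
Thus $q\ge c\varepsilon$, and Lemma 3(b) finishes the proof. $\square$

### B. Fully Localized States in Infinite Space

We call a nonconstant steady state on $\mathbb R^d$ *fully localized* if $u\to1$ in all directions and $u-1\in H^1$.

**Theorem 3.** For almost every $n\in(\rho_m,\rho_c)$, Eq. (1) has a fully localized steady state with background $n$. This interval contains $[0.945\rho_c,\rho_c)$. If $R$ has finite range, $u-1$ decays exponentially.

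We use Struwe's monotonicity trick in the following form [14]. Let $\mathcal A$ and $\mathcal B\ge0$ be $C^1$ functionals on a Hilbert space, such that any set on which both are bounded above is bounded. Suppose $\mathcal A-\lambda\mathcal B$ has mountain pass geometry, with fixed endpoints, for $\lambda$ in an interval of positive numbers. Then for almost every $\lambda$ it has a bounded Palais–Smale sequence at the mountain pass level. This device has been applied in one dimension to Swift–Hohenberg pulses [15] and to traveling waves of the nonlocal GPE [16].

*Proof.* For $w\in H^1(\mathbb R^d)$ set $u=1+w$ and, in this proof only, $\eta=u_+^2-1$. Then $\mathcal J_n$ is $C^1$. From $|\eta-2w|\le w^2$ and $|u_+w-w|\le w^2$ we get
$$\mathcal J_n=4(w,\mathcal Lw)+O(r),\qquad\mathcal J_n'w=8(w,\mathcal Lw)+O(r), \tag{7}$$
where $r=\|w\|_2\|w\|_4^2+\|w\|_4^4$.

*Geometry.* For $n<\rho_c$ the form $(w,\mathcal Lw)$ is equivalent to $\|w\|_{H^1}^2$. So $\mathcal J_n$ has a positive lower bound on a small sphere around 0. For any $n_1>\rho_m$, Sec. II A supplies one profile with $\mathcal J_n<0$ for all $n\ge n_1$.

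*Boundedness.* Suppose $\mathcal K$ and $\mathcal Q$ are bounded above. For $T\ge2$ let
$$\eta_1=\min(\eta,T^2-1),\qquad\eta_2=\eta-\eta_1,\qquad E=\{u>T\}.$$
Because $R\geq0$, $\eta_2\ge0$ and $\eta_1\ge-1$, we have $(\eta_1,R*\eta_1)\le\mathcal Q+2g\int\eta_2$. Positivity of $D$ at $n=\rho_m$ then gives
$$c\|\eta_1\|_2^2\le T^2\mathcal K+\rho_m\mathcal Q+2g\rho_m\int\eta_2 .$$
By the Faber–Krahn inequality,
$$\int\eta_2\le T^2|E|+2\int(u-T)_+^2\le T^2|E|+C(1+|E|)\mathcal K .$$
Since $|E|\le\|\eta_1\|_2^2/(T^2-1)^2$, the terms containing $|E|$ are absorbed when $T$ is large. Hence $\|\eta_1\|_2$ is bounded.

Where $0\le u\le T$ we have $|w|\le|\eta_1|$. The sets $E$ and $\{u<0\}$ have bounded measure, so Faber–Krahn bounds $\int w^2$ there. Thus $w$ is bounded in $H^1$.

*Limit.* Apply the monotonicity trick to $\mathcal J_n/n$, with $\mathcal A=\mathcal Q+\mathcal K/\rho_m$, $\mathcal B=\mathcal K$ and $\lambda=1/\rho_m-1/n$. For almost every $n$ we obtain a bounded Palais–Smale sequence $w_j$ at a positive level.

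If $\|w_j\|_4\to0$, then (7) would force $w_j\to0$ in $H^1$, which is impossible at that level. By Lions' vanishing lemma [17], translates of a subsequence therefore converge weakly to some $w\ne0$. Local compactness shows that $\Delta u=2Vu_+$.

Testing with the negative part of $u$ gives $u\ge0$. Since $V\in L^2\cap L^3$ and $w\in L^6$, we get $w\in H^2$. So $w$ is bounded and tends to zero, and $u>0$ by the maximum principle. The proof of Lemma 2 works on any compact subinterval of $(0,\rho_c)$ and gives the decay. $\square$

### C. Aggregation for Soft-core Bosons

Theorem 2 alone would allow a dilute array of small droplets, with spacing of order $\varepsilon^{-1/d}$. We exclude this for the interaction of Ref. [7], $R=\Theta(1-|x|)+a\delta$. The key fact is proved in Appendices B and C.

**Proposition.** For soft-core bosons, every fully localized steady state with background $\rho_m$ has $\mathcal J_{\rho_m}>0$.

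**Theorem 4.** For soft-core bosons the following hold.

(a) For every integer $m$ there is $\ell\ge20$ with this property. If $0<\varepsilon\le1/\ell$ and $L\ge4\ell$, then every core point of every ground state has, within distance $\ell$, at least $m$ core points whose mutual distances exceed $2r_0$.

(b) There is a sequence of fully localized steady states with backgrounds $n_j\to\rho_m$ and core volumes $|S_j|\to\infty$.

*Proof.* (a) Otherwise take counterexamples $u_j$ in boxes $\Lambda_j$, with $\ell_j\to\infty$, centered at the offending points. A subsequence converges to a nonconstant steady state $u$ with background $\rho_m$. Its core is bounded, since any finite subset of it lies in the core of $u_j$ for large $j$. So $u$ is fully localized.

Fix a smooth compactly supported cutoff $0\le\chi\le1$ and let $\tilde u_j=\chi+(1-\chi)u_j$. Multiplication by $\sqrt\tau$, with $\tau=1+O(|\Lambda_j|^{-1})$, restores the particle number.

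The function $\mathcal J_{n_j}[\sqrt\tau\tilde u_j]$ is quadratic in $\tau$, with leading coefficient $O(|\Lambda_j|)$. Its slope at $\tau=1$ is $O(1)$, because the slope vanishes for the steady state $u_j$. The rescaling thus costs $o(1)$.

Since $u_j$ minimizes $\mathcal J_{n_j}$ at fixed particle number, passing to the limit gives $\mathcal J_{\rho_m}[u]\le\mathcal J_{\rho_m}[\chi+(1-\chi)u]$. Letting $\chi$ exhaust $\mathbb R^d$ yields $\mathcal J_{\rho_m}[u]\le0$, contrary to the Proposition.

(b) We first note a splitting property. Consider nonconstant steady states with backgrounds in $I$ and bounded $\mathcal K$, on $\mathbb R^d$ or on growing boxes. By Lemma 2(c), boundedly many balls of radius $2r_0$ cover their cores. Along a subsequence these balls form clusters of bounded diameter that drift apart. Each cluster converges to a fully localized state. By Lemma 2(b) and interpolation, the tails and their gradients decay exponentially. So $\mathcal K$ and $\mathcal Q$ converge to the sums over these limits.

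Now let $n=(1+\varepsilon)\rho_m$ with $0<\varepsilon\le1/20$. Fix a compactly supported perturbation of 1 with $\mathcal J_n<0$, and choose $\lambda>0$ so small that it also has $\mathcal J_n+\lambda\mathcal K^2<0$. Minimize this functional without constraint in growing boxes. It is coercive in each box, since $R_0\ge c$ near the origin, and the minima stay below a negative constant.

The minimizers can be taken positive. They are steady states with background $n'=n/(1+2\lambda\mathcal K)$. By (3), $\mathcal J_n\ge-\varepsilon\mathcal K$, so $\lambda\mathcal K<\varepsilon$. Splitting therefore yields a fully localized state $u_\varepsilon$ with background in $[n/(1+2\varepsilon),n]$ and $\mathcal J_n[u_\varepsilon]<0$.

Suppose $\mathcal K[u_\varepsilon]$ stayed bounded along a sequence $\varepsilon\to0$. Splitting again would give a fully localized state with background $\rho_m$ and $\mathcal J_{\rho_m}\le0$. The Proposition excludes this. Hence $|S|\ge c\,\mathcal K[u_\varepsilon]\to\infty$. $\square$

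## IV. Summary & Conclusions

We have replaced the fit at the linear threshold by PFC models that converge at the true transition, with errors of known sign. We have also proved the conjecture of Ref. [7] that the nonlocal GPE supports localized states. They occur for every interaction in our class, in both two and three dimensions. They are the ground states just above the transition, and they exist with localization in all directions.

Several questions remain open. We have not proved that the modulated regions are hexagonally ordered. Nor have we proved that the mean density jumps as a function of the chemical potential; the jump established here is in the contrast. Theorem 3 may omit a set of densities of measure zero, and the constants $c,C$ have not been evaluated. Dipolar kernels and the higher-order nonlinearity of Ref. [7] are not covered.

## Appendix A: Proof of Lemma 2

(a) Bounds of this kind are due to Lewin and Nam [12]. For $R\ge0$ the argument is short. Testing (2) with $\chi^2u$ and with $\chi^2/u$ gives
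$$2\int V\chi^2u^2\le\int|\nabla\chi|^2u^2,\qquad2\int V\chi^2\ge-\int|\nabla\chi|^2. \tag{A1}$$
Let $X$ be the supremum of $\int u^2$ over balls of a fixed small radius. As $R_0\ge c$ near 0, the first inequality gives $cX^2\le CX$. Since $-\Delta u\le2gnu$, the mean value inequality gives $u\le C$. Elliptic estimates then bound all derivatives.

Local limits solve (2) by dominated convergence. They cannot vanish identically, because $V=-gn$ violates the second inequality in (A1) for a wide cutoff. So they are positive. Applying this to translates gives $u\ge c$.

(b) Let $Y\in L^1$ have the transform $(1+k^2/4)^{-1}$. The measure $Z=\delta+Y*(nR-\delta)$ has the transform $D\hat Y>0$. By Wiener's lemma it is invertible in $\mathbb C\delta+L^1$. Hence $\mathcal L$ has a Green function $G=Y*Z^{-1}\in L^1$, which depends continuously on $n$.

With $w=u-1$, Eq. (2) reads
$$\mathcal Lw=-\tfrac n2R*w^2-\tfrac12Vw .$$
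The right side is bounded in modulus by $C(w^2+R*w^2)$. Therefore $|w|\le H*w^2$, with $H=C(|G|+|G|*R)$. Choose $\theta$ so that $\theta\|H\|_1\le1/4$ on $I$. Iterating with $w^2\le\theta|w|+C\mathbf 1_S$ gives
$$|w|\le\Gamma*\mathbf 1_S,\qquad\Gamma=C\sum_{j\ge1}\theta^{j-1}H^{*j}. \tag{A2}$$
As $n$ ranges over $I$, these $\Gamma$ form a compact subset of $L^1$. This proves the first claim.

For finite range, choose a compactly supported $B\in\mathbb C\delta+L^1$ with $\|\delta-Z*B\|<1/4$. For small $\kappa$ and nearby $n$, the norm with weight $e^{\kappa|x|}$ is below $1/2$. The Neumann series shows that $Z^{-1}$, and hence $H$, has an exponential moment, uniformly on $I$. After decreasing $\kappa$, so does $\Gamma$.

(c) Otherwise a sequence of translates would converge to a constant steady state with $|u-1|\ge\theta$. But the only constant steady state is 1.

(d) Integrating (c) over $S$ gives $c\phi\le K$. By (A2), $\langle|\eta|\rangle\le C\langle|w|\rangle\le C\phi$. Integration by parts and (a) give $K\le C\langle|w|\rangle$ and $\langle|\partial^\alpha\eta|^2\rangle\le C_\alpha\langle|\eta|\rangle$. The same steps apply when $S$ is bounded. $\square$

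## Appendix B: Complex Zeros of the Soft-core Dispersion Relation

Let $n=\rho_m$ and $\nu=d/2$. With the Bessel function $\mathsf J_\nu$,
$$D(z)=\tfrac14z^2+na+n\,b(z),\qquad b(z)=(2\pi)^\nu z^{-\nu}\mathsf J_\nu(z).$$

**(B1) $D>0$ on the real and imaginary axes.** On the real axis this follows from $n<\rho_c$. On the imaginary axis, $D(it)\ge ng+t^2\,(nm_2/(2d)-1/4)>0$ by Lemma 1.

**(B2) All zeros are simple.** At a multiple zero, $nb'=-z/2\neq0$. Since $b/b'=-\mathsf J_\nu/\mathsf J_{\nu+1}$, the partial fraction expansion of this ratio gives
$$0=\frac{D(z)}{z^2}=\frac14+\frac{na+\nu+1}{z^2}+\sum_{l\ge1}\frac1{z^2-j_l^2},$$
where $j_l$ are the positive zeros of $\mathsf J_{\nu+1}$. Taking imaginary parts forces $z^2$ to be real. This contradicts (B1).

**(B3) Every $z_0\in\mathbb C$ is the center of a circle of radius at most $1/4$ on which $|D|\ge c(1+|z_0|^2)$.** It suffices to verify this along a subsequence of any sequence $z_j$. For bounded sequences it holds because zeros are isolated.

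If $|z_j|\to\infty$, divide $D(z_j+z)$ by $|z_j|^2+|b(z_j)|+|b'(z_j)|$. Since $b''+(d+1)b'/z+b=0$, a subsequence converges locally uniformly to a nontrivial linear combination of $1$, $\cos z$ and $\sin z$. This limit has no zeros on some circle of radius at most $1/4$.

## Appendix C: Proof of the Proposition

That solitary structures can bind through their tails is an old idea [18]. Here we show that a state of zero excess grand potential which does not bind to its mirror image has no tail at all.

Let $n=\rho_m$, and suppose $u$ is fully localized with $\mathcal J_n[u]\le0$. For complex vectors $k=\xi+i\sigma$, write $D(k)=D(z)$ with $z^2=k\cdot k$.

*Step 1: an exact interaction formula.* For two fully localized steady states with background $n$,
$$\mathcal J_n[u_1u_2]=\mathcal J_n[u_1]+\mathcal J_n[u_2]-2(\eta_2,\mathcal L\eta_1)+n(\eta_1\eta_2,R*(\eta_1\eta_2)). \tag{C1}$$
Indeed, apart from the last term, the cross terms are
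$$\int\left[\eta_2|\nabla u_1|^2+\eta_1|\nabla u_2|^2+\tfrac12\nabla\eta_1\cdot\nabla\eta_2+2V_1\eta_2+2(V_1+V_2)\eta_1\eta_2\right].$$
Substituting $|\nabla u_i|^2=\frac12\Delta\eta_i-2V_i(1+\eta_i)$, which follows from (2), gives (C1).

Take $u_1=u$ and $u_2(x)=u(y-x)$. Since $\mathcal J_n[u_1u_2]\ge0$ for all $y$, and $\hat R\le g$,
$$W:=ng\,\eta^2*\eta^2-2\,\eta*f\ge0,\qquad f:=\mathcal L\eta. \tag{C2}$$
By (2), $f$ is local and quadratic in $\eta$:
$$f=-\frac{\eta\,\Delta\eta}{4u^2}-\frac{|\nabla\eta|^2}{8u^4}.$$

*Step 2: the decay rate doubles.* Let
$$M(s)=\sup_{|\sigma|\le s}\|e^{\sigma\cdot x}\eta\|_{H^2}.$$
By Lemma 2 and interpolation, $M(s)$ is finite for some $s>0$. For any such $s$, the embedding $H^2\subset L^\infty\cap W^{1,4}$ gives
$$\|e^{\sigma\cdot x}f\|_2\le C(1+s)^2M(s)^2\qquad(|\sigma|\le2s). \tag{C3}$$
So $\hat f$, and likewise $\widehat{\eta^2}$, is holomorphic in the tube $|\operatorname{Im}k|<2s$. Near real $k$,
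$$\hat W=ng\,\big(\widehat{\eta^2}\big)^2-2\hat f^2/D. \tag{C4}$$

Landau's theorem [19] states that the Laplace transform of a nonnegative function is singular at each finite endpoint of its real interval of convergence. By (B1), the right side of (C4) is analytic along $k=it\mathbf e$ for $|t|<2s$ and every real unit vector $\mathbf e$. Hence $\int We^{\sigma\cdot x}<\infty$ for $|\sigma|<2s$, and $\hat W$ is holomorphic in the whole tube.

Multiplying (C4) by $D$ and continuing analytically shows that $\hat f$ vanishes wherever $D$ does in the tube. By (B2), $\nabla_kD\ne0$ at those points. So $\hat\eta=\hat f/D$ extends holomorphically to the tube.

On each smaller closed tube, $\hat R$ is bounded, so $|D|\ge|\xi|^2/8$ for large $|\xi|$. The Paley–Wiener theorem and (C3) now give $M(s')<\infty$ for all $s'<2s$. By iteration $M$ is finite everywhere, and $\hat\eta$ is entire.

*Step 3: compact support.* Let $|k|\ge4$ and $z_0^2=k\cdot k$, and let $k_l$ be a component of $k$ of largest modulus. For $|z-z_0|\le1/4$, define $k(z)$ by replacing $k_l$ with
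$$k_l\sqrt{1+(z^2-z_0^2)/k_l^2}.$$
Here $|z^2-z_0^2|\le0.52|k|$ and $|k_l|\ge|k|/\sqrt3$. So $k(z)$ is holomorphic, $k(z)\cdot k(z)=z^2$, and $|k(z)-k|\le1$.

Apply the maximum principle to $\hat\eta(k(z))$ on the circle from (B3). With $1+|\xi|^2\le(1+|z_0|^2)(1+|\sigma|^2)$, this gives
$$(1+|\xi|^2)\,|\hat\eta(k)|\le C(1+|\sigma|^2)\max_{|k'-k|\le1}|\hat f(k')| .$$
By the mean value inequality, the squared maximum is at most $C$ times the integral of $|\hat f|^2$ over the complex ball of radius 2 around $k$. Squaring, integrating over $\xi$ and using (C3) gives
$$M(2s-3)\le C(1+s)^4M(s)^2\qquad(s\ge4).$$
The region $|k|<4$ contributes only a constant. It is absorbed because $M(s)\ge M(0)>0$, with $C$ now allowed to depend on $u$.

For $s_j=3+2^j$ we obtain $\ln M(s_{j+1})\le2\ln M(s_j)+C(j+1)$. Hence $M(s_j)\le e^{Cs_j}$, which forces $\eta$ to have compact support.

*Step 4: contradiction.* By the Titchmarsh–Lions theorem [20], the convex hull of the support of $V=nR*\eta$ equals that of $\eta$ plus the closed unit ball. But $V=\Delta u/(2u)$ vanishes outside the support of $\eta$. So $\eta=0$, contrary to $u$ being nonconstant. $\square$
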